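\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Sharp accuracy of IRP limiters]{Sharp accuracy of invariant-region-preserving limiters up to the boundary of the region, with an application to compressible Euler equations}
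\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{65M60, 35L65, 41A29}
\keywords{Invariant region, limiter, order barrier, discontinuous Galerkin methods, compressible Euler equations}

\begin{abstract}
An explicit conservative invariant-region-preserving (IRP) limiter is constructed, with an error bound that holds however close the cell average is to the boundary of the region. For polynomials of degree $k$ it retains order $k+1$, up to one term that involves only the error of the cell average. No conservative limiter can improve this term. The bound is proved under a constant rank condition on the curvature of the boundary, and this condition is shown to be necessary for smooth boundaries. The limiter adds a scalar correction of degree $2k$. This is unavoidable as well: on a curved region the best order that a limited polynomial of degree $n$ can guarantee is $\lfloor n/2\rfloor+1$, even for exact cell averages. The limiter leads to IRP discontinuous Galerkin schemes with the largest boundary weight compatible with order $k+1$. For the compressible Euler equations the results cover isentropic flows and vanishing pressure, and the optimal rate in the presence of vacuum is determined.
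\end{abstract}

\maketitle

\section{Introduction}
We consider hyperbolic systems of conservation laws
\begin{equation}\label{cl}
\partial_t\w+\nabla\cdot\mathbf F(\w)=0,\qquad x\in\mathbb R^d,\quad \w\in\mathbb R^l,
\end{equation}
that possess an invariant region
\[
\Sigma=\{\bv\in\OO \mid U(\bv)\le0\}.
\]
Here $U$ is a convex function on an open convex set $\OO\subset\mathbb R^l$, and $\inf U<0$. The leading example is gas dynamics, where density and pressure stay positive and the specific entropy stays above its initial minimum \cite{Ta86}.

High order discontinuous Galerkin (DG) schemes are made invariant-region-preserving (IRP) by combining a convex decomposition of the cell average \cite{PS96,ZS10b} with a limiter that contracts the polynomial towards its average \cite{LO96,ZS10a}. Let $\w_h$ be a polynomial of degree $k$ on a cell $K$ of diameter $h$. Suppose that it approximates a function $\w:K\to\Sigma$ and that its average $\bar\w_h$ lies in $\Sigma$. With $\|\cdot\|$ the maximum norm on $K$, put
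\begin{equation}\label{notation}
\eps=\|\w_h-\w\|,\qquad \eps_0=|\bar\w_h-\bar\w|\le\eps,\qquad \delta=|U(\bar\w_h)|.
\end{equation}
Jiang and Liu \cite{JL18} introduced for general systems the explicit limiter
\begin{equation}\label{JL}
\tilde\w_h=\theta\w_h+(1-\theta)\bar\w_h,\qquad \theta=\frac{\delta}{\delta+\eta},\qquad \eta=\max_KU(\w_h)_+,
\end{equation}
where $\theta=1$ if $\eta=0$. They proved in \cite[Theorem 2.2]{JL18} that
\begin{equation}\label{old}
\|\tilde\w_h-\w\|\le C\eps/\delta .
\end{equation}
The order is therefore retained if $\delta$ is bounded below. For smooth $\w$, however, the limiter acts only in cells with $\delta=O(h+\eps)$, and for an isentropic flow $\delta=O(h^2+\eps)$ in every cell.

For scalar equations the factor $1/\delta$ can be removed \cite[Appendix C]{Z17}; see \cite{WS26} for an extension to patches of cells. For the Euler equations, the accuracy proofs in \cite{ZS10b,ZS12,JL16} assume a lower bound on density and pressure, a nondegenerate entropy, or a lower bound on $\delta$. The optimization-based limiter of \cite{LMSZ} repairs cell averages without loss of accuracy and leaves the point values to a scaling limiter. Scaling is analyzed in \cite{LGJS} for a different constraint, a cell entropy inequality, and there too the order of a Gauss--Lobatto rule enters the estimate. The survey \cite{WZS} expects no order barrier for systems with a properly defined invariant region. We know of no earlier estimate for curved regions that is uniform in $\delta$, and of no lower bound valid for all conservative limiters acting within a cell.

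The aims of this paper are:\\
(i) to construct an explicit conservative limiter whose accuracy needs no lower bound on $\delta$;\\
(ii) to show that its error bound, its hypothesis and its cost cannot be improved;\\
(iii) to obtain IRP DG schemes from it, and to treat the Euler equations up to vacuum.

For (i), we first correct $\w_h$ in one direction transversal to $\partial\Sigma$, by a scalar polynomial of degree $2k$. We then scale only the components in which $\partial\Sigma$ is not flat. Under a constant rank condition, Theorem \ref{main} gives
\begin{equation}\label{new}
\|\tilde\w_h-\w\|\le C\Big(\eps+h^{k+1}+\frac{\eps_0}{\sqrt{\delta+\eps_0}}\Big)\qquad\text{for all }\delta\ge0 .
\end{equation}
The last term is at most $\sqrt{\eps_0}$. It vanishes for an $L^2$ projection and for a reconstruction from exact averages, so in these cases the order is $k+1$ even if $\w$ runs along $\partial\Sigma$. For an arbitrary convex $U$, Theorem \ref{scaling} improves \eqref{old} for the limiter \eqref{JL} itself.

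For (ii), Theorem \ref{lower} shows that every conservative limiter suffers the last term of \eqref{new}, and that the rank condition is necessary. It also shows that a limited polynomial of degree $n$ cannot guarantee an order above $\lfloor n/2\rfloor+1$. So about half of the order can be lost by \eqref{JL}, and by every other conservative limiter that keeps the degree $k$.

For (iii), the CFL condition of the new schemes carries the weight $1/((k+1)(k+2))$, and no larger weight allows order $k+1$. If the time step is reduced by a further fixed factor, the last term of \eqref{new} disappears in every cell with $\delta\ge C\eps_0$. For the Euler equations with the entropy bound and with vacuum, the optimal uniform error bound is $C\eps^{1/\max\{2,\gamma\}}$.

Like \eqref{old}, all our accuracy statements concern one application of a limiter. They are not error estimates for the time-dependent scheme.

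Sect.~2 contains the limiter, its accuracy and the lower bounds. DG schemes are discussed in Sect.~3 and the Euler equations in Sect.~4, and Sect.~5 has concluding remarks. The estimate at vacuum is proved in Appendix A.

\section{The invariant-region-preserving limiter}
Let $k\ge1$, and let $K$ be an invertible affine image of a fixed convex reference polytope. We write $\PP^n$ for the scalar or vector polynomials of degree at most $n$, $\Pi_n$ for the $L^2$ projection onto $\PP^n$, and a bar for the average over $K$. A limiter is \emph{conservative} if its output has average $\bar\w_h$.

In the error estimates, $\w$ takes values in a compact convex set $D\subset\Sigma$, and $\w_h\in\PP^k$ takes values in a fixed compact convex neighborhood $D'\subset\OO$ of $D$. The latter is automatic for small $\eps$. We always assume $\bar\w_h\in\Sigma$, and we read $0/0$ in an error bound as $0$. The first lemma is the known basis of the scalar theory \cite[Appendix C]{Z17}.

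\begin{lem}\label{norming}
There is $\Lambda\ge1$, depending only on $k$ and the reference cell, such that $\|p\|\le\Lambda\max_Kp$ for all scalar $p\in\PP^{2k}$ with $\bar p=0$.
\end{lem}
\begin{proof}
We have $\overline{|p|}=2\overline{p_+}\le2\max_Kp$, and all norms on $\PP^{2k}$ are equivalent on the reference cell.
\end{proof}

This already improves \eqref{old} for every convex $U$. Let $L$ be the Lipschitz constant of $U$ on $D'$, and set
\[
\Omega(t)=\sup\{|\bz| \mid \bv\pm\bz\in D',\ U(\bv\pm\bz)\le U(\bv)+t\text{ for some }\bv\}.
\]

\begin{thm}\label{scaling}
The limiter \eqref{JL} satisfies
\[
\|\tilde\w_h-\w_h\|\le\Lambda\,\frac{L\eps}{\delta+L\eps}\,\Omega(\delta+L\eps)\le\Lambda\,\Omega(L\eps).
\]
\end{thm}
\begin{proof}
Let $\bz=\w_h-\bar\w_h$. Lemma \ref{norming} gives $\pm\bxi\cdot\bz(x)\le\Lambda\max_K\bxi\cdot\bz$ for all $\bxi\in\mathbb R^l$. Hence both points $\bar\w_h\pm\bz(x)/\Lambda$ lie in the convex hull of $\w_h(K)$. On this hull $U\le\eta=U(\bar\w_h)+\delta+\eta$, so $\|\bz\|\le\Lambda\Omega(\delta+\eta)$. The first inequality follows from $1-\theta=\eta/(\delta+\eta)$ and $\eta\le L\eps$. The second holds because convexity gives $\Omega(st)\ge s\Omega(t)$ for $0\le s\le1$.
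\end{proof}

Since $\Omega$ is bounded, this contains \eqref{old}. If $\nabla^2U$ is uniformly positive definite, then $\Omega(t)\le C\sqrt t$ and the error is $O(\sqrt\eps)$ uniformly in $\delta$. To obtain the full order, the limiter has to be changed.

\subsection{The limiter}
Our hypothesis is the following.
\begin{itemize}
\item[(H)] $U\in C^{k+2}(\OO)$, and each of the matrices $\nabla^2U$ and $A=\nabla^2U+\nabla U\,\nabla U^\top$ has constant rank in $\OO$.
\end{itemize}
For smooth $U$ it holds whenever $\nabla^2U$ is positive definite. An important special case is that of an epigraph,
\begin{equation}\label{graph}
U(\bv)=\Phi(\bv')-v_l,\qquad \bv=(\bv',v_l)\in\OO=\OO'\times\mathbb R.
\end{equation}
Every smooth convex region can be written in this way near a boundary point. For \eqref{graph}, the two rank conditions say exactly that $\nabla^2\Phi$ has constant rank.

Let $N(\bv)=\ker A(\bv)=\ker\nabla^2U(\bv)\cap\nabla U(\bv)^\perp$ be the space of flat directions, and let $P_\bv$ be a projection onto it. Fix $\tau>0$ with $\inf U<-\tau$. Where $U(\bv)\ge-\tau$ the gradient does not vanish, and there we choose $\bnu_\bv$ with $\nabla U(\bv)\cdot\bnu_\bv=1$. We require $P_\bv$ and $\bnu_\bv$ to be bounded on compact sets. The orthogonal projection and $\nabla U/|\nabla U|^2$ are possible choices. For \eqref{graph} we always take $\bnu=(0,\dots,0,-1)^\top$.

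Write $\bv=\bar\w_h$, $P=P_\bv$ and $\bnu=\bnu_\bv$. If $\w_h$ lies in $\Sigma$ on $K$, it is left unchanged. Otherwise we apply two steps.

\medskip\noindent\textbf{Step 1.} Let $g\in\PP^{2k}$ interpolate $U(\w_h)$ at a unisolvent set of points fixed in the reference cell, and let $g^{\max}=\max_Kg$. Set
\begin{equation}\label{step1}
\w^*=\w_h-\phi\,\bnu,\qquad \phi=\alpha(g-\bar g),\qquad \alpha=\frac{g^{\max}}{g^{\max}-\min\{\bar g,0\}}.
\end{equation}
If $g^{\max}\le0$ or $\delta>\tau$, we take $\phi=0$ and $\w^*=\w_h$ instead.

\medskip\noindent\textbf{Step 2.} With $\eta=\max_KU(\w^*)_+$, set
\begin{equation}\label{step2}
\tilde\w_h=\theta\w^*+(1-\theta)\br,\qquad \br=\bv+P(\w^*-\bv),\qquad \theta=\frac{\delta}{\delta+\eta},
\end{equation}
where $\theta=1$ if $\eta=0$.
\medskip

If $P=0$, Step 2 is the limiter \eqref{JL}. Step 1 is the scalar limiter of \cite{ZS10a}, applied to the values of $U$. It moves $\w_h$ only by the size of the approximation error, and it makes the violation $\eta$ small enough for the scaling to be harmless. The analysis uses the next lemma, whose first part is a classical fact about developable hypersurfaces, cf.\ \cite{HN59}.

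\begin{lem}\label{geometry}
Assume {\rm(H)}.
\begin{itemize}
\item[(a)] The functions $U$ and $\nabla U$ are constant on $(\bv+N(\bv))\cap\OO$, for every $\bv\in\OO$.
\item[(b)] There are $r,C>0$ with the following property. If $\bv\in D'$, $\bz\in\PP^{2k}$, $\bar\bz=0$, $\|\bz\|\le r$ and $U(\bv+\bz)\le U(\bv)+t$ on $K$, then $\|\bz-P_\bv\bz\|^2\le Ct$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The set $M=\{\bu\in\OO\mid\nabla U(\bu)=\nabla U(\bv)\}$ is closed in $\OO$. It is convex, being the set of minimizers of $U(\bu)-\nabla U(\bv)\cdot\bu$. By the constant rank theorem it is a submanifold with tangent space $\ker\nabla^2U(\bv)$ at $\bv$. A convex submanifold is open in its affine hull, so $M=(\bv+\ker\nabla^2U(\bv))\cap\OO$ by connectedness. On $M$ we have $U(\bu)=U(\bv)+\nabla U(\bv)\cdot(\bu-\bv)$, which proves (a).

(b) Put $\by=\bz-P_\bv\bz$ and $\ell=\nabla U(\bv)\cdot\by$. By constant rank, the nonzero eigenvalues of $A$ are bounded below on $D'$. Also $|\by|\le|I-P_\bv|\operatorname{dist}(\by,N(\bv))$. Hence $\by^\top A(\bv)\by\ge c|\by|^2$.

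By (a), $U$ and $\nabla U$ have the same values at $\bv+P_\bv\bz$ as at $\bv$. Convexity therefore gives $\ell\le t$, and Lemma \ref{norming} gives $|\ell|\le\Lambda t$. Taylor's formula at $\bv+P_\bv\bz$ yields
\[
t\ge\ell+\tfrac12\by^\top\nabla^2U(\bv)\by-Cr|\by|^2\ge\ell-\tfrac12\ell^2+(\tfrac c2-Cr)|\by|^2 .
\]
Since also $|\ell|\le Cr$, the claim follows for small $r$.
\end{proof}

\begin{thm}\label{main}
Assume {\rm(H)}. If $\w_h$, $\w^*$ and $\br$ take values in $\OO$, then $\tilde\w_h$ has average $\bar\w_h$, and $\tilde\w_h(x)\in\Sigma$ for all $x\in K$. If $\w\in C^{k+1}(K)$ and $h+\eps\le c$, then this condition is satisfied and the following bounds hold.
\begin{itemize}
\item[(i)] With both steps, $\tilde\w_h\in\PP^{2k}$ and
\begin{equation}\label{full}
\|\tilde\w_h-\w\|\le C\Big(\eps+h^{k+1}+\frac{\eps_0}{\sqrt{\delta+\eps_0}}\Big).
\end{equation}
\item[(ii)] With Step 2 alone, that is, with $\w^*=\w_h$, we have $\tilde\w_h\in\PP^k$ and
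\begin{equation}\label{half}
\|\tilde\w_h-\w\|\le\frac{C\eps}{\sqrt{\delta+\eps}}.
\end{equation}
\end{itemize}
The constants $c,C>0$ depend only on $k$, the reference cell, $U$, $D$, the fixed choices made above, and a bound for $\|\w\|_{C^{k+1}(K)}$. They do not depend on $\delta$.
\end{thm}
\begin{proof}
Each step subtracts a function of mean zero. By Lemma \ref{geometry}(a) we have $U(\br)=-\delta$, so $U(\tilde\w_h)\le\theta\eta-(1-\theta)\delta=0$.

Put $\eps_1=\eps+h^{k+1}$. We have $\|\w_h-\bv\|\le C(h+\eps)$, and \eqref{phi} below shows that $\|\phi\|\le C\eps_1$. For small $h+\eps$, all functions involved therefore stay in a small ball about $\bv$ inside $\OO$. Let $b^*=\|\w^*-\br\|$. The definition \eqref{step2} and Lemma \ref{geometry}(b) give
\begin{equation}\label{basic}
\|\tilde\w_h-\w^*\|=\frac{\eta\,b^*}{\delta+\eta},\qquad (b^*)^2\le C(\delta+\eta).
\end{equation}
In particular $\|\tilde\w_h-\w^*\|\le C\eta/\sqrt{\delta+\eta}$, and this bound increases with $\eta$. If $\w^*=\w_h$, then $\eta\le L\eps$. As $\delta+\eps$ is bounded, this proves (ii). It also proves (i) when $\delta>\tau$, so from now on $\delta\le\tau$.

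\emph{The interpolation error.} Let $\by=(I-P)(\w_h-\bv)\in\PP^k$ and $b=\|\by\|$. Since $\w_h-\by$ takes values in $\bv+N(\bv)$, Lemma \ref{geometry}(a) gives
\begin{equation}\label{grad}
\|\nabla U(\w_h)-\nabla U(\bv)\|\le Cb
\end{equation}
and $U(\w_h)=U(\bv)+\by\cdot G(\w_h)$, where
\[
G(\bu)=\int_0^1\nabla U\big(\bv+P(\bu-\bv)+s(I-P)(\bu-\bv)\big)\,ds .
\]
The function $G$ is bounded in $C^{k+1}$ near $\bv$, uniformly in $\bv$. A Taylor polynomial $T\in\PP^k$ of $G(\w(x))$ thus satisfies $\|G(\w_h)-T\|\le C\eps_1$. Consequently $U(\w_h)$ is within $Cb\eps_1$ of the polynomial $U(\bv)+\by\cdot T\in\PP^{2k}$, and
\begin{equation}\label{interp}
\|g-U(\w_h)\|\le Cb\eps_1 .
\end{equation}

\emph{The size of the correction.} By convexity, $U(\w)\le0$ and \eqref{grad},
\[
U(\w_h)\le\nabla U(\w_h)\cdot(\w_h-\w)\le\nabla U(\bv)\cdot(\w_h-\w)+Cb\eps .
\]
Taking the maximum and the average, and using \eqref{interp}, we obtain
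\begin{equation}\label{gbar}
g^{\max}\le C\eps_1,\qquad \bar g\le C(\eps_0+b\eps_1).
\end{equation}
If $g^{\max}>0$, then $0<\alpha\le1$ and $\alpha(g^{\max}-\bar g)=g^{\max}-\max\{\bar g,0\}$. Together with Lemma \ref{norming}, this shows that in all cases
\begin{equation}\label{phi}
\|\phi\|\le\Lambda(g^{\max})_+\le C\eps_1,\qquad g-\phi\le\max\{\bar g,0\}.
\end{equation}

\emph{The remaining violation.} Taylor's formula, $\nabla U(\bv)\cdot\bnu=1$ and \eqref{grad} give $U(\w^*)\le U(\w_h)-\phi+Cb|\phi|+C\phi^2$. By \eqref{interp}--\eqref{phi},
\begin{equation}\label{eta}
\eta\le C(\eps_0+b\eps_1+\eps_1^2).
\end{equation}

\emph{The scaling.} Since $\|\w^*-\w\|\le C\eps_1$, it remains to estimate $\|\tilde\w_h-\w^*\|$. If $b^*\le\eps_1$, it is at most $\eps_1$ by \eqref{basic}. Let $b^*>\eps_1$. Then $b\le b^*+C\|\phi\|\le Cb^*$, and \eqref{eta} becomes $\eta\le C_1(\eps_0+b^*\eps_1)$. If $\eta>2C_1\eps_0$, then $\eta\le2C_1b^*\eps_1$, and \eqref{basic} gives
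\[
\|\tilde\w_h-\w^*\|\le2C_1\eps_1\frac{(b^*)^2}{\delta+\eta}\le C\eps_1 .
\]
If $\eta\le2C_1\eps_0$, then $\|\tilde\w_h-\w^*\|\le C\eta/\sqrt{\delta+\eta}\le C\eps_0/\sqrt{\delta+\eps_0}$. This proves (i).
\end{proof}

\begin{rem}\label{corners}
Transversal corners between curved faces are treated in the same way. Let $\Sigma=\bigcap_{i=1}^M\{U_i\le0\}$, where each $U_i\in C^{k+2}$ is convex and has a positive definite matrix $A$. Suppose that at each point of $\Sigma$ the vanishing constraints have independent gradients. For small $\tau$, by compactness, the constraints with $U_i(\bv)\ge-\tau$ then admit bounded vectors $\bnu_i$ with $\nabla U_i(\bv)\cdot\bnu_j=\delta_{ij}$. Take $\w^*=\w_h-\sum_i\phi_i\bnu_i$, $P=0$ and $\theta=\min_i\theta_i$. The other corrections change $U_i$ only by $O(b\eps_1+\eps_1^2)$, so \eqref{eta} holds for each of these constraints. The remaining ones have $1-\theta_i\le C\eps_1/\tau$. Thus \eqref{full} holds with $\delta=\min_i|U_i(\bar\w_h)|$. Away from vacuum, this covers the region bounded by the two Riemann invariants of isentropic gas dynamics \cite[Example 1]{JL18}.
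\end{rem}

\subsection{Lower bounds}\label{sec:lower}
Let $U$ have the form \eqref{graph}, with $\Phi\in C^{k+2}$ convex. No rank condition is assumed. Let $\mathbf e$ be a unit eigenvector of $\nabla^2\Phi(\ba)$ with eigenvalue $\lambda>0$, and define
\[
\Gamma(s)=(\ba+s\mathbf e,\ \Phi(\ba+s\mathbf e))\in\partial\Sigma,\qquad \bxi=\nabla U(\Gamma(0)).
\]
As $s\to0$, we have
\begin{align}
\bxi\cdot(\Gamma(s)-\Gamma(0))&=-\tfrac12\lambda s^2+o(s^2),\label{curve}\\
\bxi\cdot(\bt-\Gamma(s))&\le(\lambda+o(1))\,|s|\,|\bt-\Gamma(s)|\qquad\text{for all }\bt\in\Sigma.\label{support}
\end{align}
The inequality follows from $\nabla U(\Gamma(s))\cdot(\bt-\Gamma(s))\le U(\bt)\le0$ and $|\nabla U(\Gamma(s))-\bxi|=(\lambda+o(1))|s|$.

\begin{thm}\label{lower}
Let $K=[-h/2,h/2]$, with $h$ sufficiently small.
\begin{itemize}
\item[(i)] Let $\w=\Gamma(x)$, $0<\eps_0\le|U(\bar\w)|$ and $\w_h=\Pi_k\w+\eps_0\bnu$. Every continuous function $\tilde\w:K\to\Sigma$ with average $\bar\w_h$ satisfies
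\[
\|\tilde\w-\w\|\ge\frac{1}{3\sqrt\lambda}\,\frac{\eps_0}{\sqrt{\delta+\eps_0}} .
\]
\item[(ii)] Suppose that some conservative limiter with values in $\Sigma$ satisfies \eqref{full} or \eqref{half}, with constants as in Theorem \ref{main}. Then $\nabla^2\Phi$ has constant rank.
\item[(iii)] Let $\hat x_i$ and $\hat\omega_i$ be the nodes and normalized weights of the $N$-point Gauss--Lobatto rule on $K$, and let $\w=\Gamma(x^{N-1})$. If $\bt_i\in\Sigma$ and $\sum_i\hat\omega_i\bt_i=\bar\w$, then
\[
\max_i|\bt_i-\w(\hat x_i)|\ge c\,h^{N-1},
\]
with $c>0$ independent of $h$. In particular, for $N=\lfloor n/2\rfloor+2$, every $\tilde\w\in\PP^n$ that has average $\bar\w$ and lies in $\Sigma$ at the nodes has error at least $c\,h^{\lfloor n/2\rfloor+1}$.
\end{itemize}
\end{thm}
\begin{proof}
(i) We have $\delta+\eps_0=|U(\bar\w)|=(\lambda+o(1))h^2/24$. Averaging \eqref{support} with $s=x$ and $\bt=\tilde\w(x)$ gives
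\[
\eps_0=\bxi\cdot(\bar\w_h-\bar\w)\le(\lambda+o(1))\frac h2\,\|\tilde\w-\w\|
=(\sqrt6+o(1))\sqrt{\lambda(\delta+\eps_0)}\,\|\tilde\w-\w\| .
\]

(ii) Take $\eps_0=\delta=|U(\bar\w)|/2$ in (i). For small $h$ the lower bound exceeds $h/30$, while $\eps\le C\lambda h^2$ with $C$ depending only on $k$. Either upper bound is then at most $C\sqrt\lambda\,h+O(h^2)$. Letting $h\to0$ gives $\lambda\ge c>0$, uniformly for $\ba$ in a compact set. The eigenvalues of $\nabla^2\Phi$ are continuous and locally avoid the interval $(0,c)$. So the rank is locally constant, and $\OO'$ is connected.

(iii) Let $j=N-1$, and let $Q$ denote the quadrature rule, which is exact on $\PP^{2j-1}$. The monic polynomial
\[
\pi(x)=(x^2-h^2/4)\prod_{1<i<N}(x-\hat x_i)^2
\]
has degree $2j$, vanishes at the nodes and is nonpositive on $K$. Hence $Q(x^{2j})-\overline{x^{2j}}=-\bar\pi=c_Nh^{2j}$ with $c_N>0$. By \eqref{curve} and \eqref{support},
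\[
\tfrac12\lambda c_Nh^{2j}+o(h^{2j})=\bxi\cdot(\bar\w-Q\w)=\sum_i\hat\omega_i\,\bxi\cdot(\bt_i-\w(\hat x_i))\le Ch^j\max_i|\bt_i-\w(\hat x_i)| .
\]
For the last statement take $\bt_i=\tilde\w(\hat x_i)$ and note that $n\le2j-1$.
\end{proof}

\begin{rem}
Under (H), Theorem \ref{main}(i) applied to $\Pi_{\lfloor n/2\rfloor}\w$ attains the order in (iii) for every $n\ge2$. On a curved region, $\lfloor n/2\rfloor+1$ is therefore the exact order of conservative IRP approximation by $\PP^n$, and $2k$ is the least degree that gives order $k+1$.
\end{rem}

\section{IRP DG schemes}
Following \cite{JL18}, we call a consistent numerical flux $\hat F$ an IRP flux if there is $c_0>0$ such that, for every face normal $\mathbf n$,
\begin{equation}\label{flux}
\mathbf b-s\big(\hat F(\mathbf b,\mathbf c,\mathbf n)-\hat F(\ba,\mathbf b,\mathbf n)\big)\in\Sigma
\quad\text{whenever }\ba,\mathbf b,\mathbf c\in\Sigma,\ 0\le\sigma s\le c_0 .
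\end{equation}
Here $\sigma$ bounds the wave speeds of \eqref{cl}. The Godunov, Lax--Friedrichs and HLL fluxes are examples when $\Sigma$ is invariant for the projected one-dimensional systems \cite[Lemma 3.1]{JL18}. Since our limiter allows $\delta=0$, the averages need not stay in the interior of $\Sigma$. We consider a forward Euler step. The IRP property passes to strong stability preserving methods by convexity.

\subsection{One dimensional case}
Suppose that in each cell the traces $\bt_\pm$ used in the flux satisfy
\begin{equation}\label{decomp}
\bar\w_h=\omega(\bt_-+\bt_+)+(1-2\omega)\bt_0,\qquad \bt_\pm,\bt_0\in\Sigma,\quad 0<\omega\le\tfrac12 .
\end{equation}
For $\sigma\Delta t/h\le c_0\omega$, the next average is then a convex combination of $\bt_0$ and two states of the form \eqref{flux}, so it lies in $\Sigma$ \cite{PS96,ZS10b}. For our limiter, the $(k+2)$-point Gauss--Lobatto rule gives \eqref{decomp} with
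\[
\omega=\omega_k:=\frac1{(k+1)(k+2)} .
\]
This is smaller than the weight in \cite[Theorem 3.3]{JL18} by a factor less than four. No way of choosing the traces achieves order $k+1$ with a larger weight.

\begin{thm}\label{weight}
Let $\Sigma$ be as in Sect.~\ref{sec:lower} and let $\omega>\omega_k$. For each small $h$ there is a function $\w:[-h/2,h/2]\to\Sigma$, bounded in $C^{k+2}$ independently of $h$, such that \eqref{decomp} with $\bar\w_h=\bar\w$ implies
\[
\max_\pm|\bt_\pm-\w(\pm h/2)|\ge c\,h^k .
\]
\end{thm}
\begin{proof}
Let $\psi\in\PP^k$ be the monic polynomial that vanishes at the interior nodes of the $(k+2)$-point Gauss--Lobatto rule, and let $\w=\Gamma(\psi(x))$. Put $s=|\psi(\pm h/2)|=c_kh^k$. The rule is exact for $\psi^2$, so $\overline{\psi^2}=2\omega_ks^2$. Denote the trace error by $X$. Subtract $\Gamma(0)$ from \eqref{decomp} and multiply by $\bxi$. Using \eqref{curve}, \eqref{support} and $\bxi\cdot(\bt_0-\Gamma(0))\le0$, we get
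\[
-\lambda\omega_ks^2\le-\lambda\omega s^2+2\omega(\lambda+o(1))sX+o(s^2).
\]
Since $\omega>\omega_k$, this gives $X\ge cs$.
\end{proof}

\subsection{Multi-dimensional case}
Let $K$ have faces $e^i$, outer normals $\mathbf n^i$ and neighbors $K_i$. Let $x^{i,\beta}$ be the quadrature points on $e^i$, with normalized weights $w_\beta$. We use a quadrature rule $\langle\cdot\rangle$ for the cell average which is fixed on the reference cell, has positive weights and is exact on $\PP^{2k}$. Its node set $S_K$ consists of interior points and of the points $x^{i,\beta}$, the latter with weights $d_\beta$. The rules of \cite{ZS10b} for rectangles and of \cite{ZXS12} for triangles have these properties when built from $k+1$ Gauss and $k+2$ Gauss--Lobatto points.

The limiter can then be applied to nodal values. No interpolation is needed, and the unknowns remain polynomials of degree $k$.

\begin{alg}\label{algo}
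Take $\mu=1$, or any $\mu\in(0,1]$ if $U$ has the form \eqref{graph}. Start from $\w_h^0=\Pi_k\w(\cdot,0)$. At each time level, do the following in each cell.
\begin{itemize}
\item[1.] Compute $\w^*$, $\br$ and $\theta$ from \eqref{step1}--\eqref{step2} on $S_K$. Use $g=U(\w^n_h)$, take maxima over $S_K$, and replace $\bar g$ by $\langle g\rangle$.
\item[2.] With $\theta'=\min\{1,\theta/\mu\}$, set $\w'=\theta'\w^*+(1-\theta')\br$ and $\bt_K=\w'-U(\w')_+\,\bnu$. For $\mu=1$ this means $\bt_K=\w'$.
\item[3.] Define $\w_h^{n+1}\in\PP^k$ by requiring, for all $\varphi\in\PP^k$,
\[
\overline{\w_h^{n+1}\varphi}=\big\langle\w'\varphi+\Delta t\,\mathbf F(\bt_K)\cdot\nabla\varphi\big\rangle
-\frac{\Delta t}{|K|}\sum_{i,\beta}|e^i|w_\beta\big(\hat F(\bt_K,\bt_{K_i},\mathbf n^i)\varphi\big)(x^{i,\beta}).
\]
\end{itemize}
\end{alg}

\begin{thm}\label{scheme}
Assume {\rm(H)} and \eqref{flux}. Suppose that in every cell $\bar\w^n_h\in\Sigma$ and the nodal values of $\w_h^n$, $\w^*$ and $\br$ lie in $\OO$. Then $\bt_K\in\Sigma$ on $S_K$, and $\bar\w_h^{n+1}\in\Sigma$ provided
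\[
\sigma\frac{\Delta t}{|K|}\le\mu\,c_0\min_\beta\frac{d_\beta}{|\partial K|\,w_\beta}.
\]
Under the assumptions of Theorem \ref{main}, $\max_{S_K}|\bt_K-\w|$ is bounded by the right side of \eqref{full}. There is a constant $C_2$, independent of $\mu$, such that
\begin{equation}\label{relaxed}
\max_{S_K}|\bt_K-\w|\le C(\eps+h^{k+1})\qquad\text{whenever }(1-\mu)\delta\ge C_2\eps_0 .
\end{equation}
\end{thm}
\begin{proof}
We have $\langle\w'\rangle=\bar\w^n_h$ and $U(\w')\le\theta'(\delta+\eta)-\delta\le\delta(1-\mu)/\mu$. For $\mu=1$ this gives $\bt_K\in\Sigma$. For $\mu<1$ the identity $U(\bv+s\bnu)=U(\bv)+s$ shows that $\Sigma$ contains both $\bt_K$ and
\[
\bt_0=\bar\w_h^n+\frac{\mu}{1-\mu}\langle U(\w')_+\rangle\,\bnu .
\]
Moreover $\bar\w^n_h=(1-\mu)\bt_0+\mu\langle\bt_K\rangle$. Taking $\varphi=1$, we find
\[
\bar\w_h^{n+1}=(1-\mu)\bt_0+\mu\Big[\langle\bt_K\rangle-\frac{\Delta t}{\mu|K|}\sum_{i,\beta}|e^i|w_\beta\hat F(\bt_K,\bt_{K_i},\mathbf n^i)(x^{i,\beta})\Big],
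\]
where the first term is absent if $\mu=1$. The identities that prove \cite[Theorem 3.4]{JL18} express the bracket as a convex combination of interior nodal values and states \eqref{flux} with $s\le\Delta t\,w_\beta|\partial K|/(\mu|K|d_\beta)$. These identities are algebraic and hold for arbitrary nodal values. Hence $\bar\w_h^{n+1}\in\Sigma$.

Lemma \ref{norming} holds for all functions on $S_K$ with $\langle p\rangle=0$, with $\Lambda$ the reciprocal of the smallest weight. So does Lemma \ref{geometry}(b). Since $U(\w_h)$ is within $Cb\eps_1$ of $\PP^{2k}$, we have $|\langle g\rangle-\overline{U(\w_h)}|\le Cb\eps_1$, which gives \eqref{gbar}. Exactness on $\PP^{2k}$ also makes the maximum norms on $K$ and on $S_K$ equivalent on $\PP^k$, so either may be used for $b$. The proof of Theorem \ref{main} thus applies on $S_K$. It gives the bound \eqref{full}, because
\[
|\bt_K-\w^*|\le(1-\theta')b^*+C\eta,\qquad \theta'\ge\theta,\qquad \eta\le C\eps_1 .
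\]
If $\theta'=1$ or $\delta>\tau$, we obtain \eqref{relaxed} directly. Otherwise $\theta<\mu$, so $\eta>(1-\mu)\delta\ge C_2\eps_0$. With $C_2=2C_1$, this excludes the only case in that proof which produces the last term of \eqref{full}.
\end{proof}

\begin{rem}\label{generic}
The bound \eqref{relaxed} does not need accurate averages. Let $N(\bv)=\{0\}$, let the cells be shape-regular, and suppose that $|\nabla\w|\ge c$ on $K$ and $\eps=o(h^2)$. Lemma \ref{geometry}(b) gives $ch^2\le\|\w_h-\bar\w_h\|^2\le C(\delta+\eps)$. So for fixed $\mu<1$ and small $h$, \eqref{relaxed} applies even if $\w(K)\subset\partial\Sigma$.
\end{rem}

\section{Application to compressible Euler equations}
Let $\w=(\rho,\mm,E)^\top$, $\bu=\mm/\rho$ and $p=(\gamma-1)(E-\frac12\rho|\bu|^2)$, with $\gamma>1$. On $\OO=\{\rho>0\}$ we take
\begin{equation}\label{eulerU}
U(\w)=\frac{|\mm|^2}{2\rho}+\kappa\rho^\gamma-E,\qquad\kappa\ge0 .
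\end{equation}
For $\kappa=e^{s_0}/(\gamma-1)$, the set $\Sigma$ is the region $\{\rho>0,\ p>0,\ \log(p/\rho^\gamma)\ge s_0\}$ of \cite{ZS12,JL18}. For $\kappa=0$ it is the positivity region $\{\rho>0,\ p\ge0\}$.

\subsection{Flows without vacuum}
The function \eqref{eulerU} has the form \eqref{graph}, and
\[
\bz^\top\nabla^2U\,\bz=\frac{|\bz_\mm-\bu z_\rho|^2}{\rho}+\kappa\gamma(\gamma-1)\rho^{\gamma-2}z_\rho^2 .
\]
The rank is $d+1$ if $\kappa>0$ and $d$ if $\kappa=0$, so (H) holds. Step 1 changes only the energy, replacing $E_h$ by $E_h+\phi$. In Step 2 we have $P=0$ if $\kappa>0$. If $\kappa=0$ we take
\[
P\bz=z_\rho\,(1,\hat\bu,\tfrac12|\hat\bu|^2)^\top,\qquad\hat\bu=\bar\mm_h/\bar\rho_h,
\]
so that the density is not scaled.

As in \cite{ZS10b}, one first makes $\rho_h$ positive with the scalar limiter, which is inactive for small $\eps$. Then $\w_h$, $\w^*$ and $\br$ lie in $\OO$ for arbitrary data. Theorems \ref{main} and \ref{scheme} therefore apply, with no assumption on the entropy and no lower bound on the pressure. The next two examples show that each of the two changes to \eqref{JL} is needed.

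\medskip\noindent\textbf{Example 1.} Let $d=1$, and consider the isentropic data
\[
\rho=1,\qquad u=x^{\lfloor k/2\rfloor+1},\qquad p=(\gamma-1)\kappa .
\]
These are the data of Theorem \ref{lower}(iii) for $\Gamma(s)=(1,s,\kappa+s^2/2)^\top$ and $N=\lceil(k+3)/2\rceil$, the number of test points in \cite[Theorem 3.3]{JL18}. Applied to the projected initial data on $[-h/2,h/2]$, the limiter \eqref{JL} commits an error of at least $ch^{\lfloor k/2\rfloor+1}$. The error of \eqref{step1}--\eqref{step2} is $O(h^{k+1})$.

\medskip\noindent\textbf{Example 2.} Let $\kappa=0$, and on $[-h/2,h/2]$ take $\w=(1+x,0,h^{k+1})^\top$ and $\w_h=\w+(0,0,4h^kx)^\top$. Then \eqref{JL} has $\theta=1/2$ and a density error $h/4$, for every $k$. With the projection $P$, the density is left exact.

\subsection{Flows with vacuum}
At $\rho=0$ the boundary is not smooth. We work with the closure $\overline\Sigma$ and assume that the exact solution has bounded density and wave speeds:
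\begin{equation}\label{speeds}
0\le\rho\le R,\qquad E\le V\rho .
\end{equation}
No such condition is imposed on $\w_h$. Put $q=2$ if $\kappa=0$, and $q=\max\{2,\gamma\}$ if $\kappa>0$.

\begin{thm}\label{vacuum}
There is a conservative limiter with output $\tilde\w_h\in\PP^k$, $\tilde\w_h(K)\subset\overline\Sigma$, that has the following property. If $\w:K\to\overline\Sigma$ is continuous and satisfies \eqref{speeds}, $\bar\w_h\in\overline\Sigma$ and $\eps\le1$, then
\[
\|\tilde\w_h-\w\|\le C\eps^{1/q}.
\]
Here $C$ depends only on $k$, the reference cell, $\gamma$, $\kappa$, $R$ and $V$. No conservative limiter with values in $\overline\Sigma$ achieves a larger exponent.
\end{thm}

The limiter and the proof are given in Appendix A. The full order can again be recovered by raising the degree, now at the cost of a convex minimization in the cell. The comparison argument is the usual one for optimization-based limiters, cf.\ \cite{LMSZ}.

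\begin{cor}
In addition, let $n+1\ge q(k+1)$ and $\w\in C^{n+1}(K)$. Among the polynomials in $\PP^n$ with average $\bar\w_h$ and values in $\overline\Sigma$, let $\tilde\w_h$ be one nearest to $\w_h$ in the maximum norm. For small $h+\eps$,
\[
\|\tilde\w_h-\w\|\le C\big(\eps+h^{k+1}+\eps_0^{1/q}\big).
\]
\end{cor}
\begin{proof}
Apply Theorem \ref{vacuum} in degree $n$ to $\Pi_n\w+\bar\w_h-\bar\w$, whose error is at most $\eps_0+Ch^{n+1}$. This yields a competitor $\mathbf p$ with $\|\mathbf p-\w\|\le C(\eps_0^{1/q}+h^{k+1})$. Now use $\|\tilde\w_h-\w_h\|\le\|\mathbf p-\w_h\|$.
\end{proof}

\section{Concluding remarks}
The loss of accuracy that \eqref{old} allows near the boundary does occur, and no conservative limiter of degree $k$ avoids it on a curved region. A scalar correction of degree $2k$ removes it, apart from an unavoidable term caused by the error of the cell average. The degree $2k$, the weight $1/((k+1)(k+2))$ and the rank condition are each sharp.

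We have not studied how the limiter interacts with errors accumulated in time or with the lower order stages of a Runge--Kutta method. Corners other than those of Remark \ref{corners}, and an explicit limiter of full order at vacuum, are also left open.

\appendix
\section{}
This appendix contains the proof of Theorem \ref{vacuum}. We may assume that $\w_h$ leaves $\overline\Sigma$, so that $\eps>0$.

\medskip\noindent\emph{The case $\kappa>0$.} As in \cite{ZS12}, take $\tilde\w_h=\theta\w_h+(1-\theta)\bar\w_h$ with the largest $\theta\in[0,1]$ for which $\tilde\w_h(K)\subset\overline\Sigma$. Let $s$ be the distance from $\bar\w_h$ to $\partial\Sigma$, and let $t=s+\eps\le R+2$. The value $s/t$ is admissible, because
\[
\frac st\w_h+\frac\eps t\bar\w_h=\frac st\w+\frac\eps t\Big(\bar\w_h+\frac s\eps(\w_h-\w)\Big)\in\overline\Sigma .
\]
Hence $1-\theta\le\eps/t$. We claim that
\begin{equation}\label{osc}
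\overline{|\w-\bar\w|}\le Ct^{1/q}.
\end{equation}
Granting this, equivalence of norms gives $\|\w_h-\bar\w_h\|\le Ct^{1/q}$, and so $\|\tilde\w_h-\w_h\|\le C\eps\,t^{1/q-1}\le C\eps^{1/q}$.

By \eqref{speeds} we have $|\bu|^2\le2V$ and $|\w|\le C\rho$. This proves \eqref{osc} if $\bar\rho\le2t$. Let $\bar\rho>2t$. There is a boundary point within distance $t$ of $\bar\w$. On the segment joining the two points the density is comparable to $\bar\rho$ and the momentum is $O(\bar\rho)$, so $\nabla U$ is bounded there. Therefore $|U(\bar\w)|\le Ct$.

Set $\hat\bu=\bar\mm/\bar\rho$, and put $U=0$, $\bu=0$ where $\w=0$. Then
\[
|U(\bar\w)|=\overline{|U(\w)|}+\tfrac12\overline{\rho|\bu-\hat\bu|^2}+\kappa\big(\overline{\rho^\gamma}-\bar\rho^{\,\gamma}\big).
\]
All three terms are nonnegative, so each is at most $Ct$. The inequality $a^\gamma-b^\gamma-\gamma b^{\gamma-1}(a-b)\ge c|a-b|^q$ for $a,b\in[0,R]$ now gives $\overline{|\rho-\bar\rho|}\le Ct^{1/q}$. The Cauchy--Schwarz inequality gives $\overline{\rho|\bu-\hat\bu|}\le Ct^{1/2}$. Finally, since $E=\frac12\rho|\bu|^2+\kappa\rho^\gamma+|U(\w)|$, the function $\w$ differs from the constant $(\bar\rho,\bar\mm,\frac12\bar\rho|\hat\bu|^2+\kappa\bar\rho^{\,\gamma})^\top$ by at most
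\[
C\big(|\rho-\bar\rho|+\rho|\bu-\hat\bu|+|U(\w)|\big).
\]
This proves \eqref{osc}.

\medskip\noindent\emph{The case $\kappa=0$.} Now $\overline\Sigma=\{\rho,E\ge0,\ 2\rho E\ge|\mm|^2\}$ is the circular cone with axis $\ba=(1,0,1)^\top$ and half-angle $\pi/4$. We shift $\w_h$ into the cone and restore its average by an automorphism of the cone, in the way one normalizes a family of positive matrices to a prescribed sum.

After an orthogonal change of variables that fixes $\ba$, we may assume $\bar\mm_h=0$ and $\bar\rho_h\ge\bar E_h\ge0$. Let $\eta>0$ be the least number such that $\w_h+\eta\ba\in\overline\Sigma$ on $K$. The cone contains the unit ball about $\ba$, so $\eta\le\eps$. Set
\[
\tilde\w_h=\big(\alpha(\rho_h+\eta),\ \sqrt{\alpha\beta}\,\mm_h,\ \beta(E_h+\eta)\big)^\top,\qquad
\alpha=\frac{\bar\rho_h}{\bar\rho_h+\eta},\quad\beta=\frac{\bar E_h}{\bar E_h+\eta}\le\alpha .
\]
This polynomial lies in the cone and has average $\bar\w_h$.

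Since $\rho_h\ge-\eta$, Lemma \ref{norming} gives $\|\rho_h-\bar\rho_h\|\le\Lambda(\bar\rho_h+\eta)$. The first component therefore changes by $(1-\alpha)|\rho_h-\bar\rho_h|\le\Lambda\eta$. The same argument applies to the last component. For the middle one we use $|\mm_h|^2\le2(\rho_h+\eta)(E_h+\eta)$ and find
\[
(1-\sqrt{\alpha\beta})\,|\mm_h|\le C\frac{\eta}{\bar E_h+\eta}\sqrt{(\bar\rho_h+\eta)(\bar E_h+\eta)}\le C\sqrt\eta\le C\sqrt\eps .
\]

\medskip\noindent\emph{Optimality.} Apply Theorem \ref{lower}(i) with $\eps_0=\delta$, at a state of rest whose density is so small that \eqref{speeds} holds strictly. Then $\eps=O(h^2)$ and the error is at least $ch$, so the exponent cannot exceed $1/2$.

For $\kappa>0$, take $K=[0,h]$, $\w=(x,0,\kappa x^\gamma)^\top$ and $\w_h=(x,0,\kappa(h/2)^\gamma)^\top$, so that $\eps\le\kappa h^\gamma$. A function $\tilde\w$ with values in $\overline\Sigma$ and average $\bar\w_h$ satisfies $\overline{\tilde\rho^{\,\gamma}}\le(h/2)^\gamma$ and $\overline{\tilde\rho}=h/2$. By strict convexity $\tilde\rho\equiv h/2$. Its error is thus at least $h/2$, and the exponent cannot exceed $1/\gamma$. \qed

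\end{document}
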